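\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{propos}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{defin}[lemma]{Definition}
\newcommand{\la}{\triangleright}
\newcommand{\ra}{\triangleleft}
\newcommand{\bla}{\mathbin{\bar\triangleright}}
\newcommand{\gr}[1]{\langle #1\rangle}
\newcommand{\id}{\mathrm{id}}
\newcommand{\D}{\mathcal D}
\newcommand{\Z}{\mathcal Z}

\begin{document}

\begin{center}
{\Large THE BRAIDED CATEGORY OF A SET OF COSET\\[4pt]
REPRESENTATIVES, BY A CHANGE OF VARIABLES}\\[12pt]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{quote}
\noindent{\bf ABSTRACT} We give a short proof of Beggs' theorem that a set of coset
representatives for a subgroup of a group $X$ determines a non-trivially associated
braided tensor category. One substitution turns the axioms for an object into the
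multiplication rules of $X$. A second turns the tensor product action into the diagonal
action and the associator into the identity. No cocycle identities are needed. The same
substitutions give the braided Hopf algebra in the category, with its explicit formulae.
\end{quote}

\section{INTRODUCTION}
This paper returns to the construction in \cite{B}, where Beggs attaches a category $\D$
to a finite group $X$, a subgroup $G$ and a set $M$ of coset representatives. Its objects
carry two gradings and two actions, and its associator records the failure of $M$ to be
a subgroup. The main theorem, \cite[Theorem 6.5]{B}, says that $\D$ is a braided tensor
category. It is proved there by checking each axiom against six identities for the
operations on $G$ and $M$. The longest calculations show that the tensor product of two
objects is an object, and that the associator respects the action of $M$.

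The relation between $\D$ and the Drinfeld double of $X$ is known. When $M$ is a
subgroup, Beggs, Gould and Majid \cite[Section 5]{BGM} give a functor to the modules of
the double, together with a map correcting its behaviour on tensor products. For general
$M$, the $X$-grading and $X$-action used below, and the formula for that action on a
tensor product, are obtained in \cite[Section 7]{B} after the main theorem. Al-Shomrani
and Beggs \cite{AB} go on to prove that $\D$ is equivalent to the category of modules of
the double. Theirs is the closest earlier work, and it takes the braided tensor category
of \cite{B} as its starting point. Schauenburg's theorem on centres of bimodule
categories \cite{S} gives a general reason to expect such an equivalence, though to apply
it one would first have to identify $\D$, and its formulae, with such a centre.

We claim no novelty for the equivalence or the maps giving it. Our point is that it can
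be proved first, from the bare definitions, and that the theorem then needs almost no
calculation. We relabel the operators by which $M$ acts, after which the axioms for an
object of $\D$ read as those for a crossed $X$-module. We then pull back the ordinary
tensor product of crossed modules along a linear bijection, and find exactly the tensor
product, associator and braiding of \cite{B}. The two long calculations disappear, since
a structure pulled back from an object is an object, and a composite of morphisms is a
morphism. The proof occupies Sections 3 and 4, and uses no result from the papers above.

The last section is a supplement, treating duals and the braided Hopf algebra of
\cite[Sections 8, 9]{B} in the same way. The left division hypothesis made there turns
out to be needed only to label a basis.

The field $k$ is arbitrary. Before the last section $X$ may be infinite, and one may work
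either with all vector spaces or with the finite dimensional ones. Numbered references to
\cite{B} are to the arXiv version.

\section{Coset representatives and the category $\D$}
Fix a subgroup $G$ of a group $X$, and a subset $M\subset X$ containing the identity $e$,
such that each element of $X$ is uniquely a product $us$ with $u\in G$ and $s\in M$. The
definitions in this section are those of \cite{B}.

\begin{defin}
For $s,t\in M$ and $u\in G$, the elements $\tau(s,t),\ s\la u\in G$ and
$s\cdot t,\ s\ra u\in M$ are determined by
\[
st=\tau(s,t)\,(s\cdot t)\ ,\qquad su=(s\la u)(s\ra u)\ .
\]
\end{defin}

For any $x\in X$, let $s\ra x\in M$ be the representative of $Gsx$. This extends $\ra$ to
a right action of the group $X$ on $M$, and $s\cdot t=s\ra t$. We write $s\ra xy$ for
$s\ra(xy)$. Right actions of groups on vectors are written by juxtaposition.

\begin{defin}\label{defD}
An object of $\D$ is a vector space $V$ graded by $M\times G$, with a linear right action
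of $G$ and linear maps $s\bla{}:V\to V$ for $s\in M$, where $e\bla{}$ is the identity.
The grades of a homogeneous vector $\eta$ are written $\gr\eta\in M$ and $|\eta|\in G$.
With the abbreviation
\[
\omega(s,\eta)=\tau(s,\gr\eta)\,\tau(\gr{s\bla\eta},s\ra|\eta|)^{-1}\ ,
\]
the following must hold for $s,p\in M$ and $u\in G$, where $p'=p\ra\omega(s,\eta)^{-1}$:
\begin{gather}
\gr{\eta u}=\gr\eta\ra u\ ,\qquad |\eta u|=(\gr\eta\la u)^{-1}|\eta|\,u\ ,\label{a1}\\
s\cdot\gr\eta=\gr{s\bla\eta}\cdot(s\ra|\eta|)\ ,\qquad
   s\la|\eta|=\omega(s,\eta)\,|s\bla\eta|\ ,\label{a2}\\
p\bla(s\bla\eta)=\big((p'\cdot s)\bla\eta\big)\,
   \tau\big(p'\ra(s\la|\eta|),\,s\ra|\eta|\big)^{-1}\ ,\label{a3}\\
(s\bla\eta)\,\big((s\ra|\eta|)\la u\big)=\big(s\ra(\gr\eta\la u)\big)\bla(\eta u)\ .
   \label{a4}
\end{gather}
A morphism is a linear map respecting the grading and the two actions.
\end{defin}

Equations (\ref{a1}) and (\ref{a2}) specify the homogeneous components in which $\eta u$
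and $s\bla\eta$ lie, so the notation makes sense even if these vectors are zero. The
condition on $e\bla{}$ is implicit in the word `action' in \cite{B}. It cannot be
omitted, as all the maps $s\bla{}$, and with them the braiding, could then be zero.

\begin{defin}\label{defT}
For objects $V,W$ of $\D$, the vector space $V\otimes W$ is given the following grades
and operations:
\begin{gather}
\gr{\xi\otimes\eta}=\gr\xi\cdot\gr\eta\ ,\qquad
   |\xi\otimes\eta|=\tau(\gr\xi,\gr\eta)^{-1}|\xi|\,|\eta|\ ,\label{t1}\\
(\xi\otimes\eta)u=\xi(\gr\eta\la u)\otimes\eta u\ ,\label{t2}\\
\big(s\ra\tau(\gr\xi,\gr\eta)\big)\bla(\xi\otimes\eta)=
   (s\bla\xi)\,\omega(s\ra|\xi|,\eta)\otimes\big((s\ra|\xi|)\bla\eta\big)\ .\label{t3}
\end{gather}
Morphisms are tensored as linear maps.
\end{defin}

It remains to be proved that this makes $V\otimes W$ an object of $\D$.

\section{A category of crossed modules}
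We first recall a standard braided category (see \cite{M}), which depends only on $X$.

\begin{defin}
A crossed module is a vector space with an $X$-grading $\|\cdot\|$ and a linear right
$X$-action such that $\|\eta x\|=x^{-1}\|\eta\|x$. Crossed modules and the linear maps
respecting both structures form a category $\Z$. We write $V\boxtimes W$ for the vector
space tensor product of $V$ and $W$, made into a crossed module by
\[
\|\xi\boxtimes\eta\|=\|\eta\|\,\|\xi\|\ ,\qquad
(\xi\boxtimes\eta)x=\xi x\boxtimes\eta x\ .
\]
\end{defin}

This is a tensor category with unit $k$. Its associator and unit maps are those of vector
spaces, and we suppress them.

\begin{propos}\label{Zbr}
The maps $\sigma(\xi\boxtimes\eta)=\eta\boxtimes\xi\|\eta\|^{-1}$ form a braiding on $\Z$.
\end{propos}
\begin{proof}
They are bijective and natural. They preserve grades because
$\big\|\xi\|\eta\|^{-1}\big\|\,\|\eta\|=\|\eta\|\,\|\xi\|$, and actions because
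$x\|\eta x\|^{-1}=\|\eta\|^{-1}x$. On $\xi\boxtimes\eta\boxtimes\zeta$, both sides of one
hexagon give $\eta\boxtimes\zeta\boxtimes\xi\|\eta\|^{-1}\|\zeta\|^{-1}$, and both sides
of the other give $\zeta\boxtimes\xi\|\zeta\|^{-1}\boxtimes\eta\|\zeta\|^{-1}$.
\end{proof}

The first substitution labels the vector $s\bla\eta$ by $s\ra|\eta|$ in place of $s$.

\begin{propos}\label{dict}
There is an isomorphism of categories $\Z\to\D$, leaving vector spaces and linear maps
unchanged, given by restricting the action to $G$ and setting
\begin{equation}\label{sub}
|\eta|^{-1}\gr\eta=\|\eta\|\ ,\qquad s\bla\eta=\eta\,(s\ra|\eta|)^{-1}\ .
\end{equation}
\end{propos}
\begin{proof}
By unique factorisation, the first formula identifies gradings by $M\times G$ with
gradings by $X$. Consider data as in Definition \ref{defD}, without yet assuming
(\ref{a1})--(\ref{a4}). Since $s\mapsto s\ra|\eta|$ permutes $M$, the operations amount
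to linear maps $\rho(x)$ for $x\in G\cup M$, forming a representation on $G$, where
\[
\rho(u)\eta=\eta u^{-1}\ ,\qquad \rho(s\ra|\eta|)\,\eta=s\bla\eta\ .
\]
(Both give $\rho(e)=\id$.) We translate the four axioms in turn. Put $b=\gr\eta$,
$v=|\eta|$ and $r=s\ra v$, so that $sv=(s\la v)r$, and put $\eta'=s\bla\eta=\rho(r)\eta$.

As $u^{-1}\|\eta\|u=u^{-1}v^{-1}(b\la u)(b\ra u)$, axiom (\ref{a1}) says that
$\|\eta u\|=u^{-1}\|\eta\|u$. Next, compare the factorisations
\[
r\|\eta\|=(s\la v)^{-1}\tau(s,b)\,(s\cdot b)\ ,\qquad
\|\eta'\|r=|\eta'|^{-1}\tau(\gr{\eta'},r)\,(\gr{\eta'}\cdot r)\ .
\]
Axiom (\ref{a2}) says that their $M$ parts and their $G$ parts agree. So (\ref{a1}) and
(\ref{a2}) together are equivalent to
\begin{equation}\label{r1}
\|\rho(x)\eta\|=x\|\eta\|x^{-1}\qquad(x\in G\cup M)\ .
\end{equation}

Suppose that this holds. In (\ref{a3}) put $q=p\ra|\eta'|$. Then $q=p'\ra(s\la v)$ by
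(\ref{a2}), and so $(p'\cdot s)\ra v=p'\ra sv=q\cdot r$. For fixed $\eta$ the pair $(q,r)$
runs over $M\times M$ as $(p,s)$ does, so (\ref{a3}) is equivalent to
\begin{equation}\label{r2}
\rho(q)\rho(r)=\rho(\tau(q,r))\,\rho(q\cdot r)\qquad(q,r\in M)\ .
\end{equation}
By (\ref{a1}) we have $s\ra(b\la u)|\eta u|=s\ra vu=r\ra u$. So (\ref{a4}) reads
$\rho(r\la u)^{-1}\rho(r)\eta=\rho(r\ra u)\rho(u)^{-1}\eta$, and is equivalent to
\begin{equation}\label{r3}
\rho(r)\rho(u)=\rho(r\la u)\,\rho(r\ra u)\qquad(r\in M,\ u\in G)\ .
\end{equation}

In a crossed module, $\rho(x)\eta=\eta x^{-1}$ satisfies (\ref{r1})--(\ref{r3}).
Conversely, given these relations, put $\rho(ur)=\rho(u)\rho(r)$. For $u,w\in G$ and
$q,r\in M$, applying (\ref{r3}) and then (\ref{r2}) gives
\[
\rho(uq)\rho(wr)=\rho\big(u\,(q\la w)\,\tau(q\ra w,r)\big)\,
\rho\big((q\ra w)\cdot r\big)=\rho(uqwr)\ .
\]
Thus $\rho$ extends uniquely to a representation of $X$, and by (\ref{r1}) the action
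$\eta x=\rho(x^{-1})\eta$ gives a crossed module. In either category the morphisms are
the graded linear maps commuting with $\rho$.
\end{proof}

From now on we identify the objects and morphisms of $\D$ with those of $\Z$.

\section{A braided tensor category}
Keep $X$, $G$ and $M$ as in Section 2. The second substitution is the linear map
\[
J:V\otimes W\to V\boxtimes W\ ,\qquad J(\xi\otimes\eta)=\xi\gr\eta\boxtimes\eta\ .
\]
It has inverse $\xi\boxtimes\eta\mapsto\xi\gr\eta^{-1}\otimes\eta$, and
$J(f\otimes g)=(f\boxtimes g)J$ for all morphisms $f$ and $g$.

\begin{propos}\label{tens}
Definition \ref{defT} gives a functor $\otimes:\D\times\D\to\D$, and $J$ is a natural
isomorphism from $\otimes$ to $\boxtimes$.
\end{propos}
\begin{proof}
Pull back the crossed module structure of $V\boxtimes W$ along $J$. This makes
$V\otimes W$ an object and $J$ an isomorphism, with
\begin{gather}
\|\xi\otimes\eta\|=\|\eta\|\,\gr\eta^{-1}\|\xi\|\gr\eta
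   =|\eta|^{-1}|\xi|^{-1}\gr\xi\gr\eta\ ,\label{p1}\\
(\xi\otimes\eta)x=\xi\,\gr\eta\,x\,\gr{\eta x}^{-1}\otimes\eta x\ .\label{p2}
\end{gather}
Each $f\otimes g=J^{-1}(f\boxtimes g)J$ is then a morphism. We have only to recognise
this structure as that of Definition \ref{defT}.

Factorising $\gr\xi\gr\eta$ in (\ref{p1}) gives (\ref{t1}), and taking $x=u\in G$ in
(\ref{p2}) gives (\ref{t2}). For (\ref{t3}), put $t=s\ra|\xi|$ and $r=t\ra|\eta|$, so
that $s\bla\xi=\xi t^{-1}$ and $t\bla\eta=\eta r^{-1}$. By (\ref{a2}), the products
$t\gr\eta$ and $\gr{\eta r^{-1}}r$ have the same $M$ part. The quotient of their $G$
parts is therefore
\[
\omega(t,\eta)=t\,\gr\eta\,r^{-1}\gr{\eta r^{-1}}^{-1}\ .
\]
By (\ref{t1}) and (\ref{sub}), the left side of (\ref{t3}) is $(\xi\otimes\eta)r^{-1}$.
By (\ref{p2}) this is $\xi t^{-1}\omega(t,\eta)\otimes\eta r^{-1}$, which is the right
side.
\end{proof}

\begin{theorem}[Beggs]\label{main}
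The category $\D$, with the tensor product of Definition \ref{defT}, is a braided tensor
category. Its unit is $k$, graded and acted on trivially, with unit maps
$l_V(\xi)=\xi\otimes1$ and $r_V(\xi)=1\otimes\xi$. Its associator and braiding are
\begin{align*}
\Phi((\xi\otimes\eta)\otimes\zeta)&=\xi\,\tau(\gr\eta,\gr\zeta)\otimes(\eta\otimes\zeta)\ ,\\
\Psi(\xi\otimes\eta)&=(\gr\xi\bla\eta)\otimes\xi\,|\eta|\ .
\end{align*}
Moreover, $J$ makes the identification of $\D$ with $\Z$ an isomorphism of braided tensor
categories.
\end{theorem}

The proof rests on two equalities of linear maps.

\begin{lemma}\label{two}
We have $(\id\boxtimes J)J\,\Phi=(J\boxtimes\id)J$ and $J\,\Psi=\sigma J$.
\end{lemma}
\begin{proof}
Put $b=\gr\eta$ and $c=\gr\zeta$. As $J$ respects the $X$-action,
\[
(J\boxtimes\id)J((\xi\otimes\eta)\otimes\zeta)=(\xi b\boxtimes\eta)c\boxtimes\zeta
=\xi bc\boxtimes\eta c\boxtimes\zeta\ .
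\]
The map $(\id\boxtimes J)J\,\Phi$ gives
$\xi\,\tau(b,c)(b\cdot c)\boxtimes\eta c\boxtimes\zeta$, which is the same.

Now put $v=|\eta|$. By (\ref{sub}) and (\ref{a1}) we have
$\gr\xi\bla\eta=\eta\gr{\xi v}^{-1}$, so
\[
J\Psi(\xi\otimes\eta)=\eta\boxtimes\xi v=\eta\boxtimes\xi b\|\eta\|^{-1}
=\sigma J(\xi\otimes\eta)\ .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The lemma expresses $\Phi$ and $\Psi$ as composites of natural isomorphisms, so they are
natural isomorphisms in $\D$. So are $l$ and $r$, because $Jl_V(\xi)=\xi\boxtimes1$ and
$Jr_V(\xi)=1\boxtimes\xi$.

For each bracketed $\otimes$-product $P$ of objects $V_1,\dots,V_n$, define an
isomorphism $J_P:P\to V_1\boxtimes\dots\boxtimes V_n$ by $J_{V_i}=\id$ and
$J_{P\otimes Q}=(J_P\boxtimes J_Q)J$. By the identities just proved and the naturality of
$\sigma$, these isomorphisms turn each instance of $\Phi$, $l$ or $r$ into the identity,
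and each instance of $\Psi$ into $\sigma$. If they turn $f$ and $g$ into $f'$ and $g'$,
then by the naturality of $J$ they turn $f\otimes g$ into $f'\boxtimes g'$. Hence they
turn the pentagon and triangle into diagrams of identity maps, and the two hexagons into
those of Proposition \ref{Zbr}. All four diagrams therefore commute. Finally, the lemma
and the formulae for $Jl_V$ and $Jr_V$ are the axioms for a braided tensor functor.
\end{proof}

\section{A Hopf algebra in the braided category}
Now let $X$ be finite and all vector spaces finite dimensional. The linear dual $V^*$ of
a crossed module is a crossed module, with the contragredient action and components
$(V^*)_y=(V_{y^{-1}})^*$. The usual evaluations and coevaluations are morphisms for
$\boxtimes$. So $\Z$ is rigid, and by Theorem \ref{main} so is $\D$.

Let $A$ be the Drinfeld double of $X$. It has basis $\delta_yx$ for $x,y\in X$, where the
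$\delta_y$ are orthogonal idempotents with sum $1$ and $\delta_yx=x\delta_{x^{-1}yx}$. It
is an ordinary Hopf algebra, with
\[
\Delta_0(\delta_yx)=\sum_{zw=y}\delta_wx\otimes\delta_zx\ ,\qquad
\epsilon(\delta_yx)=\delta_{y,e}\ ,\qquad S_0(\delta_yx)=x^{-1}\delta_{y^{-1}}\ .
\]
For $a=\delta_yx$ we abbreviate this sum to $\sum a_1\otimes a_2$. Crossed modules are
the same as right $A$-modules, with $\delta_y$ projecting onto grade $y$, and $A$ acts on
$V\boxtimes W$ through $\Delta_0$.

Make $A$ itself a crossed module by conjugation, written $a^z=z^{-1}az$, and the grading
$\|\delta_yx\|=x^{-1}yxy^{-1}$. Then for $g\in X$,
\begin{equation}\label{deg}
\|g\,\delta_yx\|=x^{-1}yx\,g\,y^{-1}g^{-1}\ .
\end{equation}
The next result is a case of Majid's transmutation \cite{M}, which we check directly.

\begin{propos}\label{hopf}
The algebra $A$ is a Hopf algebra in $(\Z,\boxtimes,\sigma)$, with counit $\epsilon$ and
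with coproduct and antipode given on basis elements by
\[
\Delta(a)=\sum a_1\boxtimes\|a_1\|a_2\ ,\qquad S(a)=S_0(a)\,\|a\|^{-1}\ .
\]
Each action $V\boxtimes A\to V$ is a morphism, and the action on $V\boxtimes W$ is the
one induced by $\Delta$ and $\sigma$.
\end{propos}
\begin{proof}
All the maps commute with the $X$-action. The actions and product preserve grades since
$\|\xi a\|=\|a\|\,\|\xi\|$ and $\|aa'\|=\|a'\|\,\|a\|$. The unit and counit do so since
$\|\delta_y\|=\|\delta_ex\|=e$. For $a=\delta_yx$, (\ref{deg}) gives
$\|S(a)\|=\|a\|y^{-1}\|a\|^{-1}x^{-1}yx=\|a\|$. For a term $a_1=\delta_wx$,
$a_2=\delta_zx$, with $g=\|a_1\|$, it gives
\begin{equation}\label{co}
\|ga_2\|\,g=x^{-1}zx\,g\,z^{-1}=\|a\|\ ,
\end{equation}
so $\Delta$ also preserves grades.

By (\ref{co}), both iterated coproducts of $a$ equal
$\sum a_1\boxtimes ga_2\boxtimes\|ga_2\|ga_3$, where again $g=\|a_1\|$. The counit laws
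hold because $\epsilon(g)=1$, and $g=e$ whenever $\epsilon(a_1)\ne0$. The braided product
on $A\boxtimes A$ is
$(a\boxtimes b)(a'\boxtimes b')=aa'\boxtimes\|a'\|\,b\,\|a'\|^{-1}b'$, so
\[
\Delta(a)\Delta(a')=\sum a_1a_1'\boxtimes\|a_1'\|\,\|a_1\|\,a_2a_2'=\Delta(aa')\ ,
\]
and $\Delta(1)=1\boxtimes1$. Next,
$\sum S(a_1)\|a_1\|a_2=\sum S_0(a_1)a_2=\epsilon(a)1$. Thus $S$ is a left inverse of
$\id$ in the finite dimensional convolution algebra ${\rm Hom}_k(A,A)$, and hence a
two-sided inverse. Finally, acting on $\xi\boxtimes\eta$ through $\Delta(a)$ and $\sigma$
gives $\sum\xi a_1\boxtimes\eta g^{-1}ga_2=(\xi\boxtimes\eta)a$.
\end{proof}

Precompose the product and the actions with $J$, and replace $\Delta$ by $J^{-1}\Delta$.
By Theorem \ref{main} the result is a braided Hopf algebra $D$ in $(\D,\otimes,\Phi,\Psi)$,
which acts on every object, and acts on tensor products through its coproduct. No further
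condition on $M$ has been used.

To compare $D$ with \cite{B}, suppose that $M$ has left division, meaning that each map
$s\mapsto t\cdot s$ is a bijection of $M$. For $x,y\in X$ there are then unique $u\in G$
and $s\in M$ with $u^{-1}ys=x^{-1}yx$. By (\ref{deg}), the basis element
$h=s^{-1}\delta_yx$ has $|h|=u$ and $\gr h=s$. So $h\mapsto\gr h\,h$ maps the finite basis
of $A$ onto itself, and is a permutation of it. Write $a\mapsto[a]$ for the inverse
permutation, extended linearly. If $[g\,\delta_yx]$ is renamed
$\delta_{gyg^{-1}}\otimes gx$, the following become the formulae of
\cite[Sections 8, 9]{B}.

\begin{propos}
Let $h=[\delta_yx]$ and $h'=[\delta_{y'}x']$. The unit of $D$ is $\sum_y[\delta_y]$, its
counit is $\epsilon(h)=\delta_{y,e}$, and it acts on objects by
$\xi\otimes h\mapsto\delta_{y,\|\xi\|}\,\xi x$. Its $X$-action, product, antipode and
coproduct are
\begin{align*}
h^z&=\big[\gr{h^z}z^{-1}\gr h^{-1}\delta_y\,xz\big]\ ,\\
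\mu(h\otimes h')&=\big[\tau(\gr h,\gr{h'})^{-1}\delta_yx\,\delta_{y'}x'\big]\ ,\\
S(h)&=\big[\gr h\,x^{-1}\delta_{y^{-1}}|h|\,\big]\ ,\\
J^{-1}\Delta(h)&=\sum_{zw=y}\big[\,|h_1|\,|h_2|\,|h|^{-1}\delta_w\,x\gr{h_2}^{-1}\big]
   \otimes\big[\,|h_2|\,|h|^{-1}\delta_z\,x\big]\ ,
\end{align*}
where the factors $h_1$, $h_2$ of each term have grades
\[
\|h_2\|=|h|^{-1}z^{-1}|h|\,x^{-1}zx\ ,\qquad \|h_1\|=|h_2|\,\|h\|\,\gr{h_2}^{-1}\ .
\]
\end{propos}
\begin{proof}
Write $h=s^{-1}\delta_yx$ and $\|h\|=u^{-1}s$, and put $t=\gr{h'}$. The action sends
$\xi\otimes h$ to $\xi sh=\xi\delta_yx$. For the rest we use $b=[\gr b\,b]$, valid for
every basis element $b$. This gives the unit, counit and $h^z$ at once. The product is
$h^th'=(st)^{-1}\delta_yx\,\delta_{y'}x'$, with $M$-grade $s\cdot t$. The antipode is
$x^{-1}\delta_{y^{-1}}u$, with $M$-grade $s$.

In the coproduct, the term indexed by $zw=y$ is $h_1\otimes h_2$, where
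\[
g=\|s^{-1}\delta_wx\|\ ,\qquad h_2=gs^{-1}\delta_zx\ ,\qquad
h_1=\gr{h_2}s^{-1}\delta_w\,x\gr{h_2}^{-1}\ .
\]
By (\ref{co}) we have $\|h_2\|g=u^{-1}s$, so $\gr{h_2}gs^{-1}=|h_2|u^{-1}$. By (\ref{p1})
we have $|h_2|^{-1}\|h_1\|\gr{h_2}=u^{-1}s$, which gives $\|h_1\|$ and also
$\gr{h_1}\gr{h_2}s^{-1}=|h_1|\,|h_2|\,u^{-1}$. These yield the two brackets. Lastly,
(\ref{deg}) gives $\|h_2\|=u^{-1}sg^{-1}=u^{-1}ws\,x^{-1}w^{-1}x$. Substituting
$w=z^{-1}y$ and $ys=ux^{-1}yx$ gives the stated grade.
\end{proof}

In particular the operators by which $D$ acts on an object are exactly those by which $A$
acts. They determine its gradings and actions, and the morphisms of $\D$ are the linear
maps commuting with them.

\begin{thebibliography}{9}
\bibitem{AB} M.M.~Al-Shomrani and E.J.~Beggs, Making nontrivially associated modular
categories from finite groups. Int.\ J.\ Math.\ Math.\ Sci.\ 2004, no.~42, 2231--2264.
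arXiv:math/0303058.

\bibitem{B} E.J.~Beggs, Making non-trivially associated tensor categories from left coset
representatives. J.\ Pure Appl.\ Algebra 177 (2003), 5--41. arXiv:math/0002166.

\bibitem{BGM} E.J.~Beggs, J.D.~Gould and S.~Majid, Finite group factorizations and
braiding. J.\ Algebra 181 (1996), 112--151. arXiv:q-alg/9503018.

\bibitem{M} S.~Majid, {\em Foundations of Quantum Group Theory}. Cambridge University
Press, 1995.

\bibitem{S} P.~Schauenburg, The monoidal center construction and bimodules.
J.\ Pure Appl.\ Algebra 158 (2001), 325--346.
\end{thebibliography}

\end{document}
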